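\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Traveling waves under Sakaguchi-Kuramoto interaction]{A Short Proof of Existence and Uniqueness of Traveling Waves in the McKean-Vlasov Equation under Sakaguchi-Kuramoto Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the McKean--Vlasov equation for identical noisy oscillators with coupling strength $\mu$ and phase frustration $\alpha$. Vukadinovic proved that it has a coherent traveling wave exactly when $\mu\cos\alpha>2$, and that this wave is unique up to rotation. We give a short, elementary proof of this theorem and of the accompanying global bifurcation diagram. The self-consistency condition for the speed $k$ and the concentration $r$ is rewritten as $\mu\cos\alpha=1+\E[p]$, $\mu\sin\alpha=k(1+\E[1/p])$, where $p$ is a positive integer random variable with an explicit law depending on $(k,r)$. The first equation determines $r$ from $k$. Once it is imposed, a comparison of signs shows that the right side of the second is strictly increasing in $k$. The argument also gives explicit bounds on the speed and the concentration.
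\end{abstract}

\maketitle

\section{Introduction}

A large population of weakly coupled oscillators can often be described by the phases of its members alone~\cite{Kuramoto}. In the model of Sakaguchi and Kuramoto~\cite{SK}, the phases attract one another through a sinusoidal force shifted by an angle $\alpha$, the frustration, which accounts for delays in the coupling. For identical oscillators driven by independent noises (cf.~\cite{Sakaguchi}), with the diffusion coefficient scaled to one, the density of phases in the mean-field limit obeys the McKean--Vlasov equation
\begin{equation}\label{MV}
\partial_t\rho=\partial_\theta^2\rho+\mu\,\partial_\theta\big(\rho\,(W'\star\rho)\big),\qquad W(\theta)=-\cos(\theta-\alpha),
\end{equation}
on the circle $\R/2\pi\mathbb{Z}$. Here $\mu>0$ is the coupling strength. The incoherent state $\rho\equiv1/(2\pi)$ is always a solution, and the problem is to find all coherent states.

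For $\alpha=0$ the coherent steady states are von Mises densities. They exist for $\mu>2$ and are unique up to rotation; see~\cite{CV}, and~\cite{CGPS} for general even potentials. For $\alpha\neq0$ they are replaced by traveling waves, whose speed $k$ is a second unknown besides the concentration $r$. Self-consistency equations for these waves and the threshold $\mu_\alpha=2\sec\alpha$ were derived, for instance, in~\cite{KCK}. The complete result is due to Vukadinovic~\cite{V}: there is no coherent wave for $\mu\le\mu_\alpha$, and there is exactly one, up to rotation, for every $\mu>\mu_\alpha$. Its core is the global invertibility of the normalized mean resultant map
\begin{equation}\label{Mdef}
\M(k,r)=\frac{2I_{1-ik}(r)}{rI_{-ik}(r)},\qquad k\in\R,\ r>0,
\end{equation}
where $I_\nu$ is the modified Bessel function.

The proof in~\cite{V}, which is the only one we know of, expands $\M$ over the denominator $|I_{-ik}|^2$ and studies it along the isogones, the curves on which $\arg\M$ is constant. These curves are constructed from monotonicity rules for quotients of power series and from large-$r$ asymptotics. The function $1/\Re\M$ is then split into two terms, and each is differentiated along the isogones. The signs of the derivatives come from a determinantal covariance inequality~\cite{BHS} and from the positivity of a polynomial in three variables.

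We expand $1/\M$ over the denominator $|I_{1-ik}|^2$ instead. The result is the identity
\begin{equation}\label{key}
\frac{2}{\M(k,r)}=\big(1+\E[p]\big)-ik\big(1+\E[1/p]\big)
\end{equation}
for an explicit probability law on $\{1,2,\dots\}$. The real part is now a plain mean, so it is natural to hold it fixed rather than the argument. At fixed mean, increasing $|k|$ spreads the law out and therefore increases $\E[1/p]$. This proves invertibility, and none of the ingredients listed in the previous paragraph is needed. Apart from the identity~\eqref{key} and this use of it, the ideas are borrowed. The reduction in Sections~\ref{sec:red} and~\ref{sec:emvm} follows~\cite{V}, and the Bessel quotient for the first moment appears earlier in~\cite[(II.10)]{Alexandrov}. Reading a positive Bessel series as a probability law, and exploiting the convexity in $p$ of its logarithmic dependence on $k$, are also ideas of~\cite{V}. The comparison of signs is the classical cut argument of Karlin and Novikoff~\cite{KN}; see Whitt~\cite{Whitt} and Yu~\cite[Section~3]{Yu}. We prove everything we use, except for three textbook formulas for $I_\nu$.

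\section{The McKean-Vlasov equation for traveling waves}\label{sec:red}

A \emph{traveling wave} is a solution of~\eqref{MV} of the form $\rho(\theta-kt)$, where $k\in\R$ and $\rho$ is a smooth probability density on the circle. Steady states are included as the case $k=0$. The wave is \emph{coherent} if $\rho$ is not constant. Integrating~\eqref{MV} once, we see that $\rho$ is the profile of a wave of speed $k$ if and only if
\begin{equation}\label{TW}
\rho'+(k+\mu W'\star\rho)\rho=c
\end{equation}
for some constant $c$. Define $r\ge0$ and $\theta_0$ by
\[
re^{i\theta_0}=\mu\int_0^{2\pi}e^{i\theta}\rho(\theta)\,d\theta,
\]
so that $\mu W'\star\rho=r\sin(\theta-\theta_0-\alpha)$. If $r=0$, then~\eqref{TW} reads $\rho'+k\rho=c$, and periodicity forces $\rho$ to be constant. If $r>0$, then $\rho$ is not constant. In terms of $f(\phi)=\rho(\phi+\theta_0+\alpha)$, equation~\eqref{TW} and the definition of $(r,\theta_0)$ become
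\begin{gather}
f'+(k+r\sin\phi)f=\text{const},\qquad \int_0^{2\pi}f\,d\phi=1,\label{lin}\\
\mu\int_0^{2\pi}e^{-i\phi}f\,d\phi=re^{i\alpha}.\label{moment}
\end{gather}
Thus the profiles of coherent waves are exactly the rotations of the periodic densities $f$ that satisfy \eqref{lin} and \eqref{moment} with $r>0$.

\section{Bessel functions and the exponentially modified von Mises distribution}\label{sec:emvm}

We use the following formulas, for $r>0$ and orders with nonnegative real part~\cite[10.25.2, 10.29.1, 10.31.3]{DLMF}:
\begin{gather}
I_\nu(r)=\sum_{m\ge0}\frac{(r/2)^{\nu+2m}}{m!\,\Gamma(\nu+m+1)},\label{series}\\
\frac r2\big(I_{\nu}(r)-I_{\nu+2}(r)\big)=(\nu+1)I_{\nu+1}(r),\label{rec}\\
I_\lambda(r)I_\nu(r)=\sum_{m\ge0}\binom{\lambda+\nu+2m}{m}\frac{(r/2)^{\lambda+\nu+2m}}{\Gamma(\lambda+m+1)\Gamma(\nu+m+1)}.\label{prod}
\end{gather}
The last one is the Cauchy product of two series~\eqref{series}, summed by Vandermonde's identity. For $\lambda=\bar\nu$ all its terms are positive, so $I_\nu(r)\ne0$.

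\begin{definition}[\cite{V}]
For $k\in\R$ and $r>0$, the exponentially modified von Mises density is
\begin{equation}\label{emvm}
f_{k,r}(\phi)=\frac1{Z_{k,r}}\int_0^{2\pi}e^{r\cos\phi-r\cos(\phi-s)-ks}\,ds,
\end{equation}
where $Z_{k,r}$ makes the total mass one. For $k=0$ it is the von Mises density, proportional to $e^{r\cos\phi}$.
\end{definition}

\begin{proposition}\label{profile}
For $k\in\R$ and $r>0$, the density $f_{k,r}$ is the unique periodic solution of~\eqref{lin}, and
\[
\int_0^{2\pi}e^{-i\phi}f_{k,r}(\phi)\,d\phi=\frac{I_{1-ik}(r)}{I_{-ik}(r)}.
\]
\end{proposition}

\begin{proof}
Let $f$ be a periodic solution with constant $c$. Then $\psi=e^{-r\cos\phi}f$ satisfies $(e^{k\phi}\psi)'=ce^{k\phi-r\cos\phi}$. Integration over $[\phi-2\pi,\phi]$ gives
\[
(1-e^{-2\pi k})\,\psi(\phi)=c\int_0^{2\pi}e^{-r\cos(\phi-s)-ks}\,ds.
\]
If $k\neq0$, this and the normalization give $f=f_{k,r}$. If $k=0$, then $c=0$ and $\psi$ is constant, so again $f=f_{k,r}$.

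It remains to exhibit a solution with the stated moment. Put $c_n=I_{n-ik}(r)/I_{-ik}(r)$ for $n\geq0$. By~\eqref{series}, $c_n=O((r/2)^n/n!)$, so
\[
f(\phi)=\frac1{2\pi}\Big(1+2\Re\sum_{n\ge1}c_ne^{in\phi}\Big)
\]
is smooth, with mass one and $\int e^{-i\phi}f\,d\phi=c_1$. For $n\ge1$, the integral of the real function $f'+(k+r\sin\phi)f$ against $e^{-in\phi}$ is
\[
(k+in)c_n+\frac r{2i}(c_{n-1}-c_{n+1}),
\]
which vanishes by~\eqref{rec}. That function is therefore constant.
\end{proof}

\section{Statements of the main results}

By Proposition~\ref{profile}, equation~\eqref{moment} is the self-consistency condition
\begin{equation}\label{SC}
\mu\,\frac{I_{1-ik}(r)}{I_{-ik}(r)}=re^{i\alpha}.
\end{equation}
The quotient extends by $0$ to $r=0$, which gives the trivial solution. Solutions with $r>0$ are called nontrivial. The next two theorems are Theorems~5.2 and~5.3 of~\cite{V}, supplemented by the estimates~\eqref{pitchfork} and~\eqref{bounds}.

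\begin{theorem}\label{branch}
Let $\mu>0$ and $|\alpha|\le\pi/2$, and put $\mu_\alpha=2\sec\alpha$ for $|\alpha|<\pi/2$.
\begin{enumerate}
\item[(i)] If $\mu\cos\alpha\le2$, and in particular if $\alpha=\pm\pi/2$, then~\eqref{SC} has only the trivial solution. If $\mu\cos\alpha>2$, it has exactly one nontrivial solution $(k_\alpha(\mu),r_\alpha(\mu))$. This solution is smooth in $(\mu,\alpha)$, and $k_{-\alpha}=-k_\alpha$, $r_{-\alpha}=r_\alpha$.
\item[(ii)] For $|\alpha|<\pi/2$, the function $r_\alpha$ is an increasing bijection of $(\mu_\alpha,\infty)$ onto $(0,\infty)$. The branch leaves $(\mu,k,r)=(\mu_\alpha,\tan\alpha,0)$ in a supercritical pitchfork:
\begin{equation}\label{pitchfork}
r_\alpha(\mu)^2\sim(4+\tan^2\alpha)(\mu\cos\alpha-2)\qquad\text{as }\mu\to\mu_\alpha^+.
\end{equation}
\item[(iii)] For $0<\alpha<\pi/2$, the function $k_\alpha$ is an increasing bijection of $(\mu_\alpha,\infty)$ onto $(\tan\alpha,\infty)$. Hence the nontrivial solutions form the curve $\{(K_\alpha(r),r):r>0\}$, where $K_\alpha=k_\alpha\circ r_\alpha^{-1}$ is an increasing bijection of $(0,\infty)$ onto $(\tan\alpha,\infty)$. For $-\pi/2<\alpha<0$ the same holds with $K_\alpha$ a decreasing bijection onto $(-\infty,\tan\alpha)$.
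\item[(iv)] For $0<\alpha<\pi/2$ and $\mu>\mu_\alpha$,
\begin{equation}\label{bounds}
\begin{gathered}
\tfrac12\mu\sin\alpha<k_\alpha(\mu)<\mu\sin\alpha-\tan\alpha,\\
r_\alpha(\mu)^2>\mu\sin\alpha\,(\mu\cos\alpha-2).
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Let $\mu>0$ and $|\alpha|\le\pi/2$. If $\mu\cos\alpha\le2$, the incoherent state is the only traveling wave of~\eqref{MV}. If $\mu\cos\alpha>2$, the coherent traveling waves are exactly
\[
\rho(t,\theta)=f_{k,r}(\theta-kt-\theta_0),\qquad (k,r)=(k_\alpha(\mu),r_\alpha(\mu)),\quad\theta_0\in[0,2\pi).
\]
The transition is continuous: these waves converge uniformly to $1/(2\pi)$ as $\mu\to\mu_\alpha^+$. For $\alpha=0$ they are stationary von Mises densities.
\end{theorem}

\begin{remark}
In~\cite{V} it is also stated that $k_\alpha(\mu)$ and $r_\alpha(\mu)$ tend to infinity as $\alpha\to\pi/2^-$. Since the branch exists only for $\mu>\mu_\alpha$, and $\mu_\alpha\to\infty$, here $\mu$ has to vary with $\alpha$. By~\eqref{bounds},
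\[
k_\alpha(\mu)>\tan\alpha,\qquad r_\alpha(\mu)^2>4\,(\mu/\mu_\alpha-1)\tan\alpha.
\]
So $k_\alpha(\mu)\to\infty$ for every choice of $\mu>\mu_\alpha$, and $r_\alpha(\mu)\to\infty$ whenever $\mu/\mu_\alpha$ stays bounded away from $1$. By~\eqref{pitchfork}, the second limit is false without some restriction of this kind.
\end{remark}

\section{Global invertibility of the normalized mean resultant map}

\subsection{Representation by two moments}
For $k\in\R$, $r>0$ and $p=1,2,\dots$, set
\[
q_p=\binom{2p}{p-1}\frac{(r/2)^{2p}}{\prod_{n=1}^p(n^2+k^2)},\qquad w_p=\frac{q_p}{\sum_{j\ge1}q_j},
\]
and let $\E$ denote expectation with respect to the probability law $(w_p)$. Note that
\begin{equation}\label{ratio}
\frac{w_{p+1}}{w_p}=\frac{(p+1)(2p+1)}{2p(p+2)}\cdot\frac{r^2}{(p+1)^2+k^2}.
\end{equation}
For complex $r$ and $|\Im k|\le\frac12$ we have $|q_p|\le|2r|^{2p}/p!^2$. Hence the expectations below are analytic in $(k,r)$, and the series may be differentiated term by term.

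\begin{lemma}\label{rep}
We have $2/\M(k,r)=X-iY$, where
\[
X=1+\E[p],\qquad Y=k\big(1+\E[1/p]\big).
\]
\end{lemma}

\begin{proof}
Let $G=|\Gamma(1+ik)|^2$, so that $|\Gamma(p+1+ik)|^2=G\prod_{n=1}^p(n^2+k^2)$. Apply~\eqref{prod} twice, with $m=p-1$:
\begin{align*}
G\,I_{1-ik}(r)I_{1+ik}(r)&=\sum_{p\ge1}q_p,\\
G\,rI_{-ik}(r)I_{1+ik}(r)&=\sum_{p\ge1}2\binom{2p-1}{p-1}\frac{(p-ik)(r/2)^{2p}}{\prod_{n=1}^p(n^2+k^2)}
=\sum_{p\ge1}\frac{p+1}{p}\,(p-ik)\,q_p.
\end{align*}
Divide the second line by the first.
\end{proof}

\subsection{A comparison lemma}
A tilde marks the quantities attached to a second pair of parameters $(\tilde k,\tilde r)$.

\begin{lemma}\label{compare}
Let $0\le k\le\tilde k$.
\begin{enumerate}
\item[(i)] If $\tilde\E[p]\le\E[p]$, then $\tilde\E[1/p]\ge\E[1/p]$.
\item[(ii)] If $\tilde r\le r$, then $\tilde\E[p]\le\E[p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_p=\tilde w_p/w_p$ and $d_p=\tilde w_p-w_p$, so that $\sum d_p=0$. By~\eqref{ratio},
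\[
\frac{L_{p+1}}{L_p}=\frac{\tilde r^2}{r^2}\cdot\frac{(p+1)^2+k^2}{(p+1)^2+\tilde k^2}
\]
is nondecreasing in $p$. Thus $\log L_p$ is convex, and the nonempty set $\{p:d_p\le0\}=\{p:L_p\le1\}$ is an interval of integers, with endpoints $1\le u\le v\le\infty$. The function $(1-u/p)(p/v-1)$, with $1/\infty=0$, is nonpositive on this interval and positive off it. Hence
\[
0\le\sum_{p\ge1}\Big(1-\frac up\Big)\Big(\frac pv-1\Big)d_p=\frac1v\sum_{p\ge1}p\,d_p+u\sum_{p\ge1}\frac{d_p}{p},
\]
which proves (i). If $\tilde r\le r$, then $L_p$ is nonincreasing, so $v=\infty$ and $\sum p\,d_p=\sum(p-u)d_p\le0$. This is (ii).
\end{proof}

\subsection{The resultant disk}

\begin{proposition}\label{diffeo}
The map $(k,r)\mapsto(X,Y)$ is a diffeomorphism of $\R\times(0,\infty)$ onto $(2,\infty)\times\R$. Equivalently, $\M$ is a diffeomorphism onto the disk $\{\Re(1/z)>1\}=\{|z-\frac12|<\frac12\}$.
\end{proposition}

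\begin{proof}
Fix $k$. Since $r\partial_rq_p=2pq_p$, we have $r\partial_rX=2\Var(p)>0$. As $r\to0$, the term $q_1$ dominates and $X\to2$. As $r\to\infty$, each $w_p\le w_p/w_{p+1}$ tends to $0$ by~\eqref{ratio}, so $X\to\infty$. Therefore $(k,r)\mapsto(k,X)$ is a diffeomorphism onto $\R\times(2,\infty)$.

In these coordinates write $\E[1/p]=h(k,X)$. The function $h$ is even in $k$, and by Lemma~\ref{compare}(i) it is nondecreasing in $k\ge0$. Hence, at fixed $X$,
\[
\partial_kY=1+h+k\,\partial_kh>1.
\]
So $k\mapsto Y$ is an increasing diffeomorphism of $\R$ for every $X>2$, and $(k,X)\mapsto(X,Y)$ is a diffeomorphism onto $(2,\infty)\times\R$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{branch}]
For $r>0$, equation~\eqref{SC} says that $2/\M=\mu e^{-i\alpha}$. By Lemma~\ref{rep}, this is the system
\begin{equation}\label{system}
X=\mu\cos\alpha,\qquad Y=\mu\sin\alpha.
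\end{equation}
Part (i) follows from Proposition~\ref{diffeo}, since $X$ is even and $Y$ is odd in $k$. By this symmetry we may assume $0\le\alpha<\pi/2$.

\emph{Bounds.} Let $\alpha>0$, so that $k>0$. Jensen's inequality gives $1/(X-1)<\E[1/p]<1$, and therefore $Y/2<k<Y-Y/X$. These are the bounds on $k$ in~\eqref{bounds}. By~\eqref{ratio},
\[
X-2=\sum_{p\ge1}p\,w_{p+1}\le\sum_{p\ge1}\frac{(p+1)\,r^2}{(p+1)^2+k^2}\,w_p\le\frac{r^2}{2k}<\frac{r^2}{Y},
\]
which is the bound on $r$. This proves (iv).

\emph{Monotonicity.} If $\alpha=0$, then $k=0$ and $r_\alpha$ is the inverse of the increasing bijection $X(0,\cdot):(0,\infty)\to(2,\infty)$. Let $\alpha>0$, and take the solutions for two couplings $\tilde\mu<\mu$. By~\eqref{system}, $\tilde X<X$ and $\tilde Y<Y$. If $\tilde k\ge k$, then Lemma~\ref{compare}(i) would give $\tilde Y\ge Y$. So $\tilde k<k$. If $r\le\tilde r$, then Lemma~\ref{compare}(ii), with the two pairs exchanged, would give $X\le\tilde X$. So $\tilde r<r$. Thus $k_\alpha$ and $r_\alpha$ are strictly increasing.

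\emph{Limits.} For $\alpha>0$, the bounds~\eqref{bounds} show that $k_\alpha$ and $r_\alpha$ tend to infinity with $\mu$. As $\mu\to\mu_\alpha^+$, both bounds on $k_\alpha$ tend to $\tan\alpha$. So $k_\alpha\to\tan\alpha$, which also holds for $\alpha=0$. Meanwhile $r_\alpha$ decreases to a limit $r_*\ge0$. If $r_*$ were positive, we would have $X(\tan\alpha,r_*)=2$, which is impossible. Hence $r_\alpha\to0$. Finally, \eqref{ratio} gives
\[
X=2+\frac{r^2}{4+k^2}+O(r^4)\qquad\text{as }r\to0,
\]
uniformly for bounded $k$, and~\eqref{pitchfork} follows. Together with continuity and monotonicity, these limits prove (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec:red} and Proposition~\ref{profile}, the coherent waves are the functions $f_{k,r}(\theta-kt-\theta_0)$ with $\theta_0$ arbitrary and $(k,r)$ a nontrivial solution of~\eqref{SC}. Theorem~\ref{branch}(i) lists these solutions, and gives $k=0$ for $\alpha=0$. As $\mu\to\mu_\alpha^+$ we have $(k,r)\to(\tan\alpha,0)$, so $f_{k,r}\to1/(2\pi)$ uniformly by~\eqref{emvm}.
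\end{proof}

\begin{remark}
The isogone $\arg\M=\alpha$ is the branch of Theorem~\ref{branch}, and on it $|\M|=2/\mu$. So $|\M|$ decreases strictly from $\cos\alpha$ to $0$ as $r$ increases along it. This is the isogonal monotonicity of~\cite{V}, obtained here as a consequence of invertibility.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexandrov} A.~Alexandrov, \emph{Synchronization on star graph with noise}, arXiv:2204.05581 (2022).

\bibitem{BHS} M.~Bonnefont, E.~Hillion and A.~Saumard, \emph{Covariance inequalities for convex and log-concave functions}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{21} (2024).

\bibitem{CGPS} J.~A.~Carrillo, R.~S.~Gvalani, G.~A.~Pavliotis and A.~Schlichting, \emph{Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 635--690.

\bibitem{CV} P.~Constantin and J.~Vukadinovic, \emph{Note on the number of steady states for a two-dimensional Smoluchowski equation}, Nonlinearity \textbf{18} (2005), 441--443.

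\bibitem{KN} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{KCK} N.~Kruk, J.~A.~Carrillo and H.~Koeppl, \emph{Traveling bands, clouds, and vortices of chiral active matter}, arXiv:2001.09197 (2020).

\bibitem{Kuramoto} Y.~Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, Berlin, 1984.

\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Sakaguchi} H.~Sakaguchi, \emph{Cooperative phenomena in coupled oscillator systems under external fields}, Progr. Theoret. Phys. \textbf{79} (1988), 39--46.

\bibitem{SK} H.~Sakaguchi and Y.~Kuramoto, \emph{A soluble active rotator model showing phase transitions via mutual entrainment}, Progr. Theoret. Phys. \textbf{76} (1986), 576--581.

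\bibitem{V} J.~Vukadinovic, \emph{Traveling waves in the McKean-Vlasov equation under Sakaguchi-Kuramoto interaction with phase frustration}, arXiv:2510.18059 (2025).

\bibitem{Whitt} W.~Whitt, \emph{Uniform conditional variability ordering of probability distributions}, J. Appl. Probab. \textbf{22} (1985), 619--633.

\bibitem{Yu} Y.~Yu, \emph{Relative log-concavity and a pair of triangle inequalities}, Bernoulli \textbf{16} (2010), 459--470.

\end{thebibliography}

\end{document}
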